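\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\dFC}{d^{\mathrm{FC}}}
\newcommand{\dIC}{d^{\mathrm{IC}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A Short Proof of the Yona--Feder Theorem on Unconstrained Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Rayleigh fading multiple-access channel with $K>1$ users, $M$ antennas per user and $N$ receive antennas. Yona and Feder proved that infinite constellations reach the diversity-multiplexing tradeoff (DMT) of power constrained codes exactly when $N\ge (K+1)M-1$, and that lattices then suffice. This paper gives a short proof of both directions, including their explicit upper bound for equal rates. The converse follows from one family of inequalities, which is linear in a quantity that adds over the users. Achievability follows from one fractional moment of a Gram determinant. No point-to-point result on infinite constellations is assumed. The proof also shows that, on each segment of the optimal DMT, almost every fixed choice of lattices in a suitable subspace is optimal after scaling.
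\end{abstract}

\section{Introduction}

A fading link with several antennas at each end can use them to carry more data \cite{Tel}, \cite{Fos} or to make errors rarer. At a high signal to noise ratio (SNR) $\rho$, a scheme with rate about $r\log\rho$ and error probability about $\rho^{-d}$ is said to have \emph{multiplexing gain} $r$ and \emph{diversity order} $d$.

For a single user, the best $d$ for each $r$ was found by Zheng and Tse \cite{ZT}. Lattice codes reach this diversity-multiplexing tradeoff (DMT) when the decoder is regularized according to the transmit power \cite{ECD}, \cite{JE}. A \emph{regular} lattice decoder ignores the power constraint and searches the whole lattice. Taherzadeh and Khandani \cite{TK} showed that lattices of full dimension lose diversity under this decoder. Yona and Feder \cite{YF1} then studied infinite constellations (IC's), in the sense of Poltyrev \cite{Pol}, of every dimension. They showed that a suitable reduction of the dimension removes the loss.

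For $K$ users, the DMT of finite constellations is due to Tse, Viswanath and Zheng \cite{TVZ}, and Nam and El Gamal \cite{NE} reached it with lattice codes and a regularized decoder. The unconstrained channel was treated by Yona and Feder \cite{YF}. For $K>1$ users, $M$ antennas per user and $N$ receive antennas, their main result has two parts.
\begin{itemize}
\item If $N<(K+1)M-1$, there are multiplexing gains at which IC's are strictly worse than finite constellations.
\item If $N\ge (K+1)M-1$, lattices with regular lattice decoding match finite constellations at all multiplexing gains.
\end{itemize}
These are Theorems \ref{th:sub} and \ref{th:opt} below. The only earlier proof we know is the one in \cite{YF}. It has fifteen appendices and relies on both the converse and the coding theorem of \cite{YF1}. The proof given here quotes two results: the DMT of finite constellations, which serves as the benchmark, and Siegel's mean value theorem \cite{Sie}.

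The first part of the paper proves the converse. In \cite{YF} a piecewise formula for the best diversity order at each dimension is inserted into a max-min problem, which is then solved case by case. We use neither the formula nor the max-min problem. Each set of users defines a straight line that must lie below the DMT curve of that set, and the reciprocal slopes of these lines add over the users. Evaluating one line at two points gives the explicit bound for equal rates. Three inequalities settle the one family of parameters that requires unequal rates.

The second part proves achievability, with the transmission scheme of \cite{YF}. We list the columns of the channel by antenna rather than by user. The columns that are active in a channel use are then consecutive, so the Gram--Schmidt process projects each column on nested subspaces. This reduces a fractional moment of the determinant to moments of scalar Gaussian variables, and replaces the asymptotic integration and optimization in \cite{YF}. We work with lattices from the start, so no separate ensemble of IC's is needed.

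As an example, take two users with two antennas each. With $N=4$ and equal gains $r\in(1,3/2)$, IC's are limited to $7-4r$, while finite constellations reach $\min(6-3r,\,10-6r)$, which is larger. With $N=5$ nothing is lost. Like \cite{YF}, this paper does not determine the exact DMT of IC's below the threshold.

Section \ref{sec:def} fixes the model. Section \ref{sec:upper} contains the converse and Section \ref{sec:ach} the coding theorem. Section \ref{sec:disc} explains how the threshold arises in each of them. Two routine estimates are proved in the appendices.

\section{Basic Definitions}\label{sec:def}

\subsection{Channel Model}

There are $K\ge2$ users. In a block of $T$ channel uses, user $i$ sends $X_i\in\C^{M\times T}$, and the receiver observes
\[
Y=\sum_{i=1}^K H_iX_i+\rho^{-1/2}Z=HX+\rho^{-1/2}Z .
\]
Here $H=(H_1,\dots,H_K)$, and $X$ is obtained by stacking the $X_i$. The entries of $H_i\in\C^{N\times M}$ and of $Z\in\C^{N\times T}$ are independent $\CN(0,1)$ variables. Only the receiver knows $H$. The noise variance in \cite{YF} differs by a constant factor, which changes no exponent. Matrices carry the Frobenius norm.

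\subsection{Infinite Constellations}

We follow the definitions of \cite{YF}. For each $\rho$, user $i$ has a countable set $S_i$ in a subspace $V_i\subseteq\C^{M\times T}$ of complex dimension $D_iT\ge1$. The sets and the subspaces may vary with $\rho$, while $T$ and $D_i$ are fixed. Let $Q_i$ be a closed unit cube in $V_i$ centered at the origin. The \emph{density} of $S_i$ is
\begin{equation}\label{eq:density}
\gamma_i=\limsup_{a\to\infty}\frac{|S_i\cap aQ_i|}{a^{2D_iT}} .
\end{equation}
User $i$ has multiplexing gain $r_i\in[0,D_i]$ if $\gamma_i=\rho^{r_iT+o(1)}$ as $\rho\to\infty$.

As in \cite[Sec.~II-B]{YF}, the joint constellation $\prod_iS_i$ is taken to have density $\prod_i\gamma_i$. Equivalently, the $K$ upper limits in \eqref{eq:density} are attained along a common sequence of values of $a$. This holds automatically when they are limits, as they are for lattices and for periodic constellations.

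An error occurs when the point of at least one user is decoded incorrectly. Let $P_e(H,\rho)$ be the upper limit, as $a\to\infty$, of the error probability averaged over the points of $\prod_i(S_i\cap aQ_i)$, and put $P_e(\rho)=\E_HP_e(H,\rho)$. The constellations \emph{achieve} diversity order $d$ if $P_e(\rho)\le\rho^{-d+o(1)}$. They then achieve every smaller order too. We write $\dIC(r_1,\dots,r_K)$ for the supremum of the achievable orders over all block lengths, dimensions, constellations and decoders.

A \emph{lattice} in $V_i$ is a discrete subgroup of real rank $2D_iT$. When the $S_i$ are lattices, the regular lattice decoder minimizes $\|Y-HX\|$ over all $X\in\prod_iS_i$. We count ties as errors, so its error probability is the same for every transmitted point.

\subsection{Further Notation and Quoted Results}

Throughout, $A$ is a nonempty subset of $\{1,\dots,K\}$. We put
\[
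R_A=\sum_{i\in A}r_i,\qquad D_A=\sum_{i\in A}D_i,\qquad V_A=\prod_{i\in A}V_i,\qquad H_A=(H_i)_{i\in A},
\]
and $r_{\max}=\max_ir_i$. The \emph{effective channel} of $A$ is the linear map $X\mapsto H_AX$ on $V_A$. Its Gram determinant, the product of its $D_AT$ squared singular values, is denoted by $\Delta_A$.

Let $d_k$ be the function on $[0,\infty)$ with
\[
d_k(j)=(kM-j)(N-j),\qquad j=0,1,\dots,\min(kM,N),
\]
that is affine between consecutive integers and vanishes beyond $\min(kM,N)$. It is the DMT of a single link with $kM$ transmit antennas \cite{ZT}.

\emph{The benchmark} \cite{TVZ}. The optimal DMT of finite constellations is
\begin{equation}\label{eq:FC}
\dFC(r_1,\dots,r_K)=\min_A d_{|A|}(R_A).
\end{equation}
When all gains equal $r$ we write $\dFC(r)$ and $\dIC(r)$. In this case
\begin{equation}\label{eq:FCsym}
\dFC(r)=\min\{d_1(r),\,d_K(Kr)\}.
\end{equation}

\emph{Siegel's mean value theorem} \cite{Sie}. Let $V$ be a Euclidean space of real dimension at least two, and let $\gamma>0$. There is a probability distribution on the lattices $\Lambda\subset V$ of density $\gamma$ such that
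\begin{equation}\label{eq:siegel}
\E\sum_{x\in\Lambda\setminus\{0\}}f(x)=\gamma\int_Vf(x)\,dx
\end{equation}
for every Borel function $f\ge0$. (The original statement covers continuous $f$ of compact support, and these determine the measures on the two sides.) A \emph{random lattice} is one with this distribution.

\section{Upper Bound on the DMT of Infinite Constellations}\label{sec:upper}

Subsection \ref{sub:lin} derives linear inequalities that all IC's satisfy. Subsection \ref{sub:sym} applies them to equal gains, and Subsection \ref{sub:comp} completes the converse.

\subsection{A Linear Form of the Upper Bound}\label{sub:lin}

We need two estimates. The first is a volume bound of the kind used in \cite{Pol}, \cite{YF1}.

\begin{lem}\label{lem:vol}
For every decoder, every $H$ and every $A$,
\[
1-P_e(H,\rho)\le\frac{(\rho/\pi)^{D_AT}\,\Delta_A}{\prod_{i\in A}\gamma_i}.
\]
\end{lem}
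\begin{proof}
This follows from the disjointness of the decision regions; Appendix \ref{app:vol} has the details.
\end{proof}

The second expresses the observation of \cite{ZT} that outage occurs near matrices of low rank.

\begin{lem}\label{lem:rank}
Let $j$ be an integer with $0\le j\le\min(|A|M,N)$ and $j<D_A$, and let $0<\epsilon\le1$. With probability at least $c\,\epsilon^{2d_{|A|}(j)}$,
\[
\Delta_A\le C\epsilon^{2(D_A-j)T}.
\]
The constants $c,C>0$ depend only on $K,M,N,T$.
\end{lem}
\begin{proof}
The bound holds when $H_A$ is of bounded norm and within $O(\epsilon)$ of a matrix of rank $j$; Appendix \ref{app:rank} has the details.
\end{proof}

\begin{theorem}\label{th:lin}
Suppose that IC's with multiplexing gains $r_1,\dots,r_K$ achieve diversity order $d>0$. Then there are $u_1,\dots,u_K>0$ such that, for every $A$ and every $x\ge0$,
\begin{equation}\label{eq:lin}
R_A-x\le\bigl(d_{|A|}(x)-d\bigr)\sum_{i\in A}u_i .
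\end{equation}
In particular, $\dIC\le\dFC$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:raw}
d\,(D_A-x)\le(D_A-R_A)\,d_{|A|}(x),\qquad x\ge0.
\end{equation}
Both sides are affine between consecutive integers. Beyond $\min(|A|M,N)$ the left side decreases and the right side is constant. We may therefore assume that $x=j$ is an integer with $j\le\min(|A|M,N)$. We may also assume $j<D_A$, since the right side is nonnegative.

Take $\alpha>(D_A-R_A)/(D_A-j)$ and $\epsilon^2=\rho^{-\alpha}$. On the event of Lemma \ref{lem:rank}, Lemma \ref{lem:vol} gives, uniformly in $H$,
\[
1-P_e(H,\rho)\le\rho^{\,T(D_A-R_A-\alpha(D_A-j))+o(1)}\longrightarrow0 .
\]
So $P_e(\rho)\ge\frac c2\rho^{-\alpha d_{|A|}(j)}$ for large $\rho$, and $d\le\alpha\,d_{|A|}(j)$. Letting $\alpha$ decrease to its bound proves \eqref{eq:raw}.

Now put $u_i=(D_i-r_i)/d$. This is positive by \eqref{eq:raw} with $A=\{i\}$ and $x=0$. Dividing \eqref{eq:raw} by $d$ and substituting $D_A=R_A+d\sum_{i\in A}u_i$ gives \eqref{eq:lin}. The choice $x=R_A$ gives $d\le d_{|A|}(R_A)$, and hence $d\le\dFC$.
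\end{proof}

Inequality \eqref{eq:raw} is the point-to-point bound of \cite[Theorem~2]{YF1}, applied to the set $A$ and written without optimizing over $x$. In the form \eqref{eq:lin}, the bounds for different sets of users can simply be added and compared.

\subsection{The Symmetric Case}\label{sub:sym}

In this subsection $N<(K+1)M-1$. Put $\mu=N-(K-1)M$, so that $\mu\le2M-2$, and define
\[
s=\max\{0,\lceil\mu/2\rceil\},\qquad s'=\frac{N-s}{K},\qquad d^*(r)=MN-s(\mu-s)-KMr .
\]

\begin{lem}\label{lem:int}
We have $s\le s'\le\min(M,N/K)$. If $s=s'$, then $s\ge1$ and $(K,M,N)=(2,s+1,3s)$.
\end{lem}
\begin{proof}
Since $\mu-s\le\mu/2<M$, we have $N-s<KM$. This gives the upper bound on $s'$. If $s=0$, then $s<s'$. If $s\ge1$, then $M\ge s+1$ and $\mu\ge2s-1$, so
\[
N=(K-1)M+\mu\ge(K+1)s+K-2\ge(K+1)s .
\]
This says that $s\le s'$. Equality forces $K=2$, $M=s+1$ and $N=3s$.
\end{proof}

\begin{theorem}\label{th:sym}
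Let $N<(K+1)M-1$. Then
\[
\dIC(r)\le
\begin{cases}
d_1(r), & 0\le r\le s,\\
d^*(r), & s\le r\le s',\\
d_K(Kr), & r\ge s'.
\end{cases}
\]
Moreover, $d^*(r)<\dFC(r)$ for $s<r<s'$.
\end{theorem}

\begin{proof}
The first and third cases follow from $\dIC\le\dFC$. Let $\phi(x)=MN-x(\mu-x)$ for integer $x$, and interpolate linearly. For $0\le r\le\min(M,N/K)$,
\begin{equation}\label{eq:phi}
d_1(r)=\phi(r)-KMr,\qquad d_K(Kr)=\phi(N-Kr)-KMr .
\end{equation}
Indeed, the first identity holds by expansion when $r$ is an integer in $[0,\min(M,N)]$, the second when $Kr$ is an integer in $[0,\min(KM,N)]$, and all terms are affine in between. Since $d^*(r)=\phi(s)-KMr$, we obtain
\[
d^*(s)=d_1(s),\qquad d^*(s')=d_K(Ks').
\]
In particular $d^*\ge0$ on $[s,s']$.

Suppose that $d>0$ is achieved at $r\in[s,s']$. Let $u$ be the average of the $u_i$ of Theorem \ref{th:lin}, and consider the line $\lambda(x)=d+(r-x)/u$. Summing \eqref{eq:lin} over the $K$ single users, with $x=s$, gives $\lambda(s)\le d_1(s)$. Applying \eqref{eq:lin} to the set of all users, with $x=Ks'$, gives $\lambda(s')\le d_K(Ks')$. Thus $\lambda\le d^*$ at both ends of $[s,s']$, and so $d=\lambda(r)\le d^*(r)$.

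Finally, $\phi(x+1)-\phi(x)=2x+1-\mu>0$ for integers $x\ge s$, so $\phi$ is strictly increasing on $[s,\infty)$. If $s<r<s'$, then both $r$ and $N-Kr$ exceed $s$. By \eqref{eq:phi}, both terms in \eqref{eq:FCsym} then exceed $d^*(r)$.
\end{proof}

Theorem \ref{th:sym} is the bound of \cite[Theorem~4]{YF} below the threshold. For $N<(K-1)M+1$ we have $s=0$, and it reads $MN-KMr$ on $[0,N/K]$. For $N=(K-1)M+1+l$ with $0\le l\le 2M-3$ we have $s=\lfloor l/2\rfloor+1$ and $Ks'=(K-1)M+\lfloor(l+1)/2\rfloor$, and $d^*$ is the line that has the same name there. For $N\ge(K+1)M-1$, the bound $d_1(r)$ of that theorem is contained in Theorem \ref{th:lin}.

\subsection{Comparison with Finite Constellations}\label{sub:comp}

\begin{theorem}\label{th:sub}
If $N<(K+1)M-1$, then $\dIC(r_1,\dots,r_K)<\dFC(r_1,\dots,r_K)$ for some $r_1,\dots,r_K$.
\end{theorem}

\begin{proof}
If $s<s'$, use Theorem \ref{th:sym}. Otherwise $(K,M,N)=(2,s+1,3s)$ with $s\ge1$. As was found in \cite{YF}, this family calls for unequal gains. We take
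\[
r_1=s+\frac12,\qquad r_2=s+\frac12-\frac1{s+1}.
\]
The values of $d_1$ at $s-1$, $s$, $s+1$ are $4s+2$, $2s$, $0$. The values of $d_2$ at $2s$, $2s+1$ are $2s$, $s-1$. Hence $d_1(r_1)=d_2(r_1+r_2)=s\le d_1(r_2)$, and $\dFC(r_1,r_2)=s$.

Suppose that an order $d\in(s-1,s]$ is achieved. Apply \eqref{eq:lin} to $A=\{1\}$ with $x=s$, to $A=\{2\}$ with $x=s-1$, and to $A=\{1,2\}$ with $x=2s+1$. The first two give lower bounds on $u_1$ and $u_2$, and the third gives an upper bound on their sum:
\[
\frac{s+1}{2s-d}+\frac{3s+1}{4s+2-d}\;\le\;2(s+1)(u_1+u_2)\;\le\;\frac{2}{d-s+1}.
\]
At $d=s$ the left expression is $2+\frac1s-\frac1{3s+2}>2$, and the right expression is $2$. By continuity, the left one exceeds the right one also at some $d_0\in(s-1,s)$. No constellations achieve $d_0$, so $\dIC(r_1,r_2)\le d_0<s$.
\end{proof}

\section{Reaching the Optimal DMT for $N\ge(K+1)M-1$}\label{sec:ach}

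Throughout this section $N\ge(K+1)M-1$. In particular $N\ge KM$. We describe the scheme, bound a moment of the determinant of its effective channel, and insert the result in a union bound.

\subsection{The Transmission Scheme}

Fix $l\in\{0,\dots,M-1\}$, and number the channel uses $t=l+1,\dots,M+N-1-l$. Antenna $b\in\{1,\dots,M\}$ of each user is \emph{active} at time $t$ if
\[
b\le t\le b+N-1 .
\]
All users take the same subspace $V$, which consists of the matrices that vanish outside the active entries. For $M=2$, $N=5$ and $l=0$ the pattern is
\[
\begin{pmatrix}*&*&*&*&*&0\\0&*&*&*&*&*\end{pmatrix}.
\]
This is the scheme of \cite{YF1}, \cite{YF}, with its channel uses reordered to form a diagonal band as in \cite{Fos}.

The full band has $MN$ entries, and we have removed $1+\dots+l$ of them at each end. The block length and the dimension of $V$ are therefore
\[
T=M+N-1-2l,\qquad n=MN-l(l+1).
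\]
Checking the two endpoints shows that
\begin{equation}\label{eq:segment}
n-Tr=d_1(r),\qquad l\le r\le l+1 .
\end{equation}

\subsection{The Effective Channel}

The next lemma is the main step. Its use of the Gram--Schmidt process, with a basis adapted to the earlier columns, comes from \cite{YF1}, \cite{YF}. The argument is shortened by the order of the columns and by estimating a moment.

\begin{lem}\label{lem:moment}
If $|A|=k$ and $0<\theta<1$, then
\[
\E\,\Delta_A^{-\theta/k}\le(1-\theta)^{-kMN}.
\]
\end{lem}

\begin{proof}
List the columns of $H_A$ as $h_1,\dots,h_{kM}$, placing antenna $b$ of the $k$ users in positions $(b-1)k+1,\dots,bk$. The columns active at time $t$ are then the $h_q$ with $k(t-N)<q\le kt$. The effective channel is block diagonal, with one block for each $t$, formed by the active columns. The Gram determinant of a block is the product of the squared distances from each of its columns to the span of the preceding ones. Collecting these factors by column gives
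\[
\Delta_A=\prod_{p=1}^{kM}F_p,\qquad
F_p=\prod_{t:\ h_p\text{ is active}}\dist^2\bigl(h_p,\ \spn\{h_q:\ k(t-N)<q<p\}\bigr).
\]
The factor $F_p$ depends only on $h_1,\dots,h_p$. By integrating over $h_{kM},\dots,h_1$ in turn, it suffices to show that
\begin{equation}\label{eq:cond}
\E\bigl[F_p^{-\theta/k}\mid h_1,\dots,h_{p-1}\bigr]\le(1-\theta)^{-N}.
\end{equation}

Fix $h_1,\dots,h_{p-1}$, and let $b$ be the antenna of $h_p$. Each time at which $h_p$ is active has the form $t=b+N-v$ with $1\le v\le N$. The corresponding subspace is
\[
W_v=\spn\{h_q:\ k(b-v)<q<p\}.
\]
These subspaces are nested: $W_1\subseteq\dots\subseteq W_N$. Put $c_v=N-\dim W_v$ and $w=\min(v,M)$. Since $p\le bk\le kM$, we have $\dim W_v\le kw-1$, and therefore
\begin{equation}\label{eq:count}
kc_v-(N+1-v)\ \ge\ k(N+1-kw)-(N+1-w)\ =\ (k-1)\bigl(N+1-(k+1)w\bigr)\ \ge\ 0 .
\end{equation}
The last step uses $N+1\ge(K+1)M$. So the index $\nu(v)=\lceil(N+1-v)/k\rceil$ satisfies $1\le\nu(v)\le c_v$.

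Because the subspaces are nested, $\C^N$ has an orthonormal basis whose first $c_v$ vectors span $W_v^\perp$ for every $v$. The coordinates $g_1,\dots,g_N$ of $h_p$ in this basis are independent $\CN(0,1)$ variables, and
\[
\dist^2(h_p,W_v)=|g_1|^2+\dots+|g_{c_v}|^2\ge|g_{\nu(v)}|^2 .
\]
The map $\nu$ takes each value at most $k$ times. Hence
\[
F_p^{-\theta/k}\le\prod_{j=1}^N|g_j|^{-2\theta_j}
\]
for some constants $\theta_j\in[0,\theta]$. Each $|g_j|^2$ is exponential with mean one, and $\Gamma\le1$ on $[1,2]$, so
\[
\E|g_j|^{-2\theta_j}=\Gamma(1-\theta_j)=\frac{\Gamma(2-\theta_j)}{1-\theta_j}\le\frac1{1-\theta}.
\]
This proves \eqref{eq:cond}.
\end{proof}

\subsection{Upper Bound on the Error Probability}

We split the error event according to the set of users in error, as in \cite{TVZ}, and average over independent lattices, as in \cite{NE}, \cite{YF}. Raising a union bound to a fractional power is Gallager's device \cite{Gal}.

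\begin{theorem}\label{th:err}
Let the users employ independent random lattices $\Lambda_i\subset V$ of densities $\gamma_i\le\gamma$. Under regular lattice decoding, for all $\rho>0$ and $0<\theta<1$,
\[
\E_\Lambda P_e(\rho)\le2^K(1-\theta)^{-KMN}\beta^{\theta},\qquad\text{where }\beta=\gamma\,(4\pi/\rho)^n .
\]
\end{theorem}

\begin{proof}
Fix $H$ of full column rank, and suppose that zero is sent. By the Gaussian tail bound, $Y$ is at least as close to $HX$ as to zero with probability at most $e^{-\rho\|HX\|^2/4}$. Sum this over the nonzero $X\in\prod_i\Lambda_i$, grouped by the set $A=\{i:X_i\ne0\}$. Applying \eqref{eq:siegel} once for each user in $A$ gives
\[
\E_\Lambda P_e(H,\rho)\le\sum_A\gamma^{|A|}\int_{V_A}e^{-\rho\|H_AX\|^2/4}\,dX=\sum_A\frac{\beta^{|A|}}{\Delta_A}.
\]
The left side is at most one, so each term $z$ of the last sum may be replaced by $\min(1,z)\le z^{\theta/|A|}$. Thus
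\[
\E_\Lambda P_e(H,\rho)\le\beta^\theta\sum_A\Delta_A^{-\theta/|A|}.
\]
Now average over $H$ and apply Lemma \ref{lem:moment}.
\end{proof}

\subsection{Achieving the Optimal DMT}

\begin{theorem}\label{th:opt}
Let $N\ge(K+1)M-1$ and $r_1,\dots,r_K\in[0,M]$. Choose $l\in\{0,\dots,M-1\}$ with $l\le r_{\max}\le l+1$. For every $\rho>e$ there are lattices in $V$, of densities $\rho^{r_1T},\dots,\rho^{r_KT}$, whose error probability under regular lattice decoding satisfies
\begin{equation}\label{eq:final}
P_e(\rho)\le2^K(4\pi e)^{MN}(\ln\rho)^{KMN}\,\rho^{-d_1(r_{\max})}.
\end{equation}
Consequently
\[
\dIC(r_1,\dots,r_K)=\dFC(r_1,\dots,r_K)=d_1(r_{\max}),
\]
and lattices achieve this order.
\end{theorem}

\begin{proof}
Put $d=d_1(r_{\max})$. In Theorem \ref{th:err} take $\gamma=\rho^{r_{\max}T}$ and $\theta=1-1/\ln\rho$. By \eqref{eq:segment}, $\beta=(4\pi)^n\rho^{-d}$, so $\beta^\theta\le(4\pi)^ne^d\rho^{-d}$. Since $n,d\le MN$, the bound \eqref{eq:final} holds on average, and hence for some choice of the lattices. Together with Theorem \ref{th:lin} and \eqref{eq:FC}, this gives $d\le\dIC\le\dFC\le d$.
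\end{proof}

Theorems \ref{th:sub} and \ref{th:opt} complete the proof of the Yona--Feder theorem. By a scaling argument, \cite[Corollary~3]{YF} adds that one sequence of lattices serves a whole segment of the DMT. The same idea now gives slightly more: apart from scaling, the lattices need not change with $\rho$.

\begin{cor}\label{cor:fixed}
Fix $l$ and put $D=n/T$. Almost every $K$-tuple of independent random lattices $\Lambda_i\subset V$ of density one has the following property. For all gains with $l\le r_{\max}\le l+1$, the lattices
\[
\kappa_i\,\rho^{-r_{\max}/(2D)}\Lambda_i,\qquad \kappa_i=\bigl\lceil\rho^{(r_{\max}-r_i)/(2D)}\bigr\rceil,
\]
have multiplexing gains $r_i$ and achieve $d_1(r_{\max})$ under regular lattice decoding.
\end{cor}

\begin{proof}
Let $f(\tau)$ be the error probability of $(\Lambda_1,\dots,\Lambda_K)$ at SNR $\tau$. It is nonincreasing in $\tau$, because the Voronoi cell of the received lattice is convex and contains the origin. By Theorem \ref{th:err}, the sum $\sum_{m\ge1}m^{-2}2^{mn\theta}f(2^m)$ has finite mean. Almost surely it is therefore finite for every rational $\theta\in(0,1)$, and then $f(\tau)\le\tau^{-n+o(1)}$.

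For $\rho\ge1$, the $i$th scaled lattice has density between $4^{-n}\rho^{r_iT}$ and $\rho^{r_iT}$. Passing to the sublattices $\kappa_i\Lambda_i$ can only enlarge the Voronoi cell. The common scale factor has the same effect as replacing $\rho$ by $\rho^{1-r_{\max}/D}$. Hence
\[
P_e(\rho)\le f\bigl(\rho^{1-r_{\max}/D}\bigr)\le\rho^{-(n-Tr_{\max})+o(1)},
\]
and \eqref{eq:segment} applies.
\end{proof}

\section{Discussion}\label{sec:disc}

This section illustrates the two arguments. It is not used in the proofs.

\subsection{The Loss for $N<(K+1)M-1$}

At equal gains $r$, finite constellations only need the point $(r,d)$ to lie below the two curves $d_1(x)$ and $d_K(Kx)$. Infinite constellations need a whole line through that point to lie below both. Yona and Feder observed, after computing their bound, that IC's lose whenever the symmetric DMT of finite constellations is not convex \cite[Sec.~III-D]{YF}. In the proof of Theorem \ref{th:sym} this convexity is the starting point. By \eqref{eq:phi}, adding $KMx$ turns both curves into reparametrizations of the same function $\phi$. Their common supporting line therefore has slope $-KM$, and its height is the minimum of $\phi$ on $[0,\infty)$. The largest minimizer $s$ is smaller than $M$ exactly when $\mu\le2M-2$, that is, when $N<(K+1)M-1$.

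\subsection{The Absence of Loss for $N\ge(K+1)M-1$}

An error of $k$ users has weight $\beta^k/\Delta_A$ in the union bound, while the target is only $\beta$. We can thus afford a $k$th root, and each squared Gaussian coordinate may be used $k$ times in the lower bound on $\Delta_A$. Inequality \eqref{eq:count}, which plays the role of \cite[Lemma~10]{YF}, says that there are enough coordinates for this.

For example, let $K=k=M=2$ and $l=0$. With $N=5$, the last column contributes
\[
F_4=\bigl(|g_1|^2+|g_2|^2\bigr)^4\bigl(|g_1|^2+\dots+|g_4|^2\bigr)\ge|g_1|^4|g_2|^4|g_3|^2 ,
\]
and no coordinate is used more than twice. With $N=4$, it contributes
\[
F_4=|g_1|^6\bigl(|g_1|^2+|g_2|^2+|g_3|^2\bigr),
\]
and $\E F_4^{-\theta/2}$ is finite only for $\theta<2/3$. This agrees with the DMT $\frac23(8-5r)$, $0\le r\le1$, that is reported for this scheme in \cite[Sec.~IV-F]{YF}.

\section{Summary and Open Problems}

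We have reproved the theorem of Yona and Feder for all $K\ge2$, $M$ and $N$. The converse covers arbitrary IC's and includes their explicit symmetric bound. The coding theorem uses the same block lengths as theirs, gives an explicit bound at finite SNR, and extends to almost all fixed lattices.

Two questions are not addressed here. The first, raised in \cite{YF}, is whether the bound of Theorem \ref{th:sym} is always achievable. The second is to find explicit lattices with the property in Corollary \ref{cor:fixed}.

\appendices

\section{Proof of Lemma \ref{lem:vol}}\label{app:vol}

Let $W=H_AV_A$, and let $w\le D_AT$ be its complex dimension. Put $P=H_A\prod_{i\in A}Q_i$, which is a compact subset of $W$, and $S_A(a)=\prod_{i\in A}(S_i\cap aQ_i)$.

Fix the points sent by the users outside $A$, and subtract their contribution from $Y$. The points of $S_A(a)$ have disjoint decision regions, and their noiseless images lie in $aP$. Their probabilities of correct decoding therefore sum to at most
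\begin{align*}
I(a)&=(\rho/\pi)^{NT}\int_{\C^{N\times T}}e^{-\rho\dist^2(Y,\,aP)}\,dY\\
&=(\rho/\pi)^{w}a^{2w}\int_We^{-\rho a^2\dist^2(Y,\,P)}\,dY .
\end{align*}
In the second line we integrated over $W^\perp$ and rescaled by $a$. By dominated convergence, the last integral tends to the volume of $P$ in $W$ as $a\to\infty$. If $w=D_AT$, this volume is $\Delta_A$, because the real Jacobian of a complex linear map is the product of its squared singular values. If $w<D_AT$, then $\Delta_A=0$. In both cases
\[
I(a)/a^{2D_AT}\longrightarrow(\rho/\pi)^{D_AT}\Delta_A .
\]

The bound $I(a)$ does not depend on the points of the other users. So the probability of correct decoding, averaged over $\prod_{i=1}^K(S_i\cap aQ_i)$, is at most $I(a)/|S_A(a)|$. The lower limit of this average is $1-P_e(H,\rho)$. Along the common sequence that attains the upper limits in \eqref{eq:density}, we have $|S_A(a)|/a^{2D_AT}\to\prod_{i\in A}\gamma_i$. The lemma follows.

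\section{Proof of Lemma \ref{lem:rank}}\label{app:rank}

Put $m=|A|M$. Let $U$ be the span of the first $j$ columns of $H_A$, which has dimension $j$ almost surely. Consider the event that these $j$ columns have norm at most one, and that each of the other $m-j$ columns has a component of norm at most one in $U$ and a component of norm at most $\epsilon$ in $U^\perp$.

Given the first $j$ columns, these components are independent standard complex Gaussian vectors. Such a vector in $\C^q$ has norm at most $\delta\le1$ with probability at least $\delta^{2q}/(e\,q!)$. The event thus has probability at least $c\,\epsilon^{2(m-j)(N-j)}$.

On this event $\|H_A\|\le\sqrt{2m}$. Also $H_A=B+E$, where the columns of $B$ lie in $U$ and $\|E\|\le\sqrt m\,\epsilon$. The map $X\mapsto BX$ has rank at most $jT$, so it vanishes on a subspace of $V_A$ of dimension at least $(D_A-j)T$. On that subspace $\|H_AX\|\le\sqrt m\,\epsilon\|X\|$. By the min-max principle, at least $(D_A-j)T$ singular values of the effective channel are at most $\sqrt m\,\epsilon$. The others are at most $\sqrt{2m}$. Hence
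\[
\Delta_A\le(2m)^{D_AT}\epsilon^{2(D_A-j)T},
\]
which proves the lemma, since $D_A\le m\le KM$.

\end{document}
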